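# Thermal diffusion segregation in a moderately dense granular mixture without Sonine truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal diffusion factor $\Lambda$ of a heated binary mixture of inelastic hard disks or spheres under gravity is obtained from the Enskog equation, to first order in the gradients. Its sign separates the Brazil-nut effect (BNE) from the reverse effect (RBNE). Existing criteria for dense granular fluids keep two Sonine terms for an intruder and one at finite concentration. Here the collision integrals are evaluated in closed form to all orders, for any composition, masses, sizes and coefficients of restitution. They define a sequence of algebraic criteria, which is proved to converge to the exact one provided the Chapman–Enskog solution exists and is unique. The second Sonine criterion at finite concentration and density follows explicitly. For a heavy intruder the problem is solved without any polynomial expansion, and the BNE/RBNE boundary at large size ratio is found in closed form.

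## I. Introduction

A large grain in a shaken bed of smaller ones may rise (BNE) or sink (RBNE). Under strong shaking the bed behaves as a gas, and the outcome is decided by thermal diffusion and gravity. Early kinetic theories of this transition assumed elastic or nearly elastic grains at uniform temperature [1,2].

Garzó [3] lifted both restrictions for an intruder in a dense gas heated by white noise, using the first Sonine approximation to the Enskog equation. Garzó and Vega Reyes [4] added the second Sonine term and the density dependence of the temperature ratio. Their criterion agrees with simulations in the cases tested [5], and is to my knowledge the most accurate one for this problem. They also found that the two orders give very different phase diagrams without gravity, and pointed out that a higher order need not be better unless the expansion converges.

At finite concentration and density, inelastic mixtures have been treated with the leading Sonine term [6,7]. Higher orders are available for elastic mixtures [8] and for dilute granular mixtures [9,10]. In particular, Goldhirsch and co-workers introduced generating functions for the dilute collision integrals, together with a modified expansion whose convergence they observed numerically [10,11]. Convergence is a real issue. The heated state has a tail $\exp(-\mathrm{const}\,v^{3/2})$ [12,13], so it lies outside the Hilbert space in which the Sonine polynomials are orthogonal. A related breakdown is known in free cooling [14].

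The aim of this paper is to remove the truncation, and the restriction to tracer concentration with it. There are three results:

1. A sequence of explicit algebraic criteria, for any composition and density, with a proof of convergence.
2. The second Sonine criterion for a dense inelastic mixture of arbitrary composition.
3. The exact factor $\Lambda$ of a heavy intruder, with a closed-form phase boundary at large size ratio.

Throughout, "exact" refers to the Enskog equation at first order in the gradients.

Section II expresses $\Lambda$ through the partial temperatures and one thermal force. Section III determines these quantities, Sec. IV treats the heavy intruder, and Sec. V discusses the results. The derivations are in three appendices.

## II. Hydrodynamic description of segregation

Consider smooth disks ($d=2$) or spheres ($d=3$) of two species, $i=0$ (large) and $i=1$. They have masses $m_i$, diameters $\sigma_i$, number densities $n_i=x_in$ and coefficients of restitution $0<\alpha_{ij}\le1$. Write $\rho_i=m_in_i$, $\rho=\rho_0+\rho_1$, and $\theta_i=T_i/m_i$, where $T_i$ is the partial temperature. The temperature is defined by $nT=\sum_i\rho_i\theta_i$.

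Gravity is $-g\hat{\mathbf e}_z$. The state is steady, depends only on $z$, and carries no flux of either species. With $y_i=\partial_z\ln n_i$ and $\tau=\partial_z\ln T$,

$$\Lambda=\frac{y_1-y_0}{\tau},\qquad g^*=\frac{\rho g}{n\,\partial_zT}.\tag{1}$$

For a hot bottom plate ($\tau<0$), $\Lambda>0$ means BNE and $\Lambda<0$ means RBNE.

Let $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, let $\chi_{ij}$ be the pair correlation at contact, and let $\Omega=2\pi^{d/2}/\Gamma(d/2)$. Define

$$h_{ij}=\frac{m_j(1+\alpha_{ij})}{2(m_i+m_j)},\qquad \nu_{ij}=n_j\sigma_{ij}^{d-1}\chi_{ij},\qquad b_{ij}=\frac{\Omega}{d}\sigma_{ij}\nu_{ij}.\tag{2}$$

The density of collision partners around a particle is anisotropic, by an amount $\eta_{ij}$ fixed by

$$\eta_{ii}=y_i+\tfrac12\partial_z\ln\chi_{ii},\qquad \sum_jb_{ij}\eta_{ij}=\partial_z\mu_i .\tag{3}$$

Here $\mu_i(n_0,n_1)$ is the equilibrium excess chemical potential in units of $T$. Appendix A derives Eq. (3) and the momentum balance of each species,

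$$\rho_i\Big\{\theta_iy_i+\partial_z\theta_i+g+\sum_jb_{ij}h_{ij}\big[(\theta_i+\theta_j)\eta_{ij}+\partial_z\theta_j\big]\Big\}=(-1)^iR .\tag{4}$$

The thermal force $R$ is the momentum the species exchange because their velocity distributions are anisotropic.

The ratios $\theta_i/T$ depend only on the densities. The left side of Eq. (4), divided by $nT$, therefore has the form $\sum_ja_{ij}y_j+(c_i+g^*\rho_i/\rho)\tau$. This defines $a_{ij}$ and gives $c_i=\rho_i(\theta_i+\sum_jb_{ij}h_{ij}\theta_j)/nT$. Put $\beta_i=a_{i0}+a_{i1}$ and $r=R/(n\partial_zT)$. When $\det a\ne0$, solving for the $y_i$ yields

$$\Lambda=\frac{\beta_1(c_0+g^*\rho_0/\rho)-\beta_0(c_1+g^*\rho_1/\rho)-(\beta_0+\beta_1)\,r}{\det a}.\tag{5}$$

The transition occurs where the numerator vanishes.

In the tracer limit $x_0\to0$, write $M=m_0/m_1$, $\Theta=\theta_0/\theta_1$, $h=h_{01}$, $b=b_{01}$, and let $\phi$ be the volume fraction. Define

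$$p^*=1+2^{d-2}(1+\alpha_{11})\phi\chi_{11},\qquad \beta=\partial_\phi(\phi p^*),\qquad \Pi=\frac{p^*+g^*}{\beta}.$$

Then $y_1=-\Pi\tau$, and Eq. (5) becomes

$$\Theta\Lambda=g^*+\Theta+hb-\Pi\big[\Theta+\phi\,\partial_\phi\Theta+h(1+\Theta)\phi\,\partial_\phi\mu_0\big]-\frac{r}{x_0M}.\tag{6}$$

The criterion of Ref. [3] follows by dropping $r$ and $\partial_\phi\Theta$ and estimating $\Theta$ with Maxwellians. The remaining task is to find $\theta_i$ and $r$ without such approximations.

## III. Partial temperatures and thermal force

### A. Enskog equation

As in Refs. [3,4], both species receive the same white-noise acceleration. Its intensity $\xi^2(z)>0$ varies slowly and sets the temperature profile. The revised Enskog equation [15,16] reads

$$v_z\partial_zf_i-g\,\partial_{v_z}f_i-\tfrac12\xi^2\nabla_v^2f_i=\sum_jJ_{ij}.\tag{7}$$

Write $f_i=n_i(F_i+X_i+\dots)$. The reference state $F_i$ is isotropic. The first-order correction $X_i$ is $v_z$ times an isotropic function, and will be called odd.

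Define the bilinear operator $Q_{ij}$ by

$$\int\Psi\,Q_{ij}[f,f']\,d\mathbf v=\int d\mathbf v_1d\mathbf v_2d\hat{\boldsymbol\sigma}\,(\hat{\boldsymbol\sigma}\cdot\mathbf v_{12})_+f(\mathbf v_1)f'(\mathbf v_2)\big[\Psi(\mathbf v_1')-\Psi(\mathbf v_1)\big],\tag{8}$$

where $\mathbf v_{12}=\mathbf v_1-\mathbf v_2$ and $\mathbf v_1'=\mathbf v_1-2h_{ij}(\hat{\boldsymbol\sigma}\cdot\mathbf v_{12})\hat{\boldsymbol\sigma}$. Define $K_{ij}$ in the same way with an extra factor $\hat\sigma_z$. At zeroth order,

$$\tfrac12\xi^2\nabla_v^2F_i+\sum_j\nu_{ij}Q_{ij}[F_i,F_j]=0,\qquad\int F_i=1.\tag{9}$$

Let $\mathcal L$ be the linearization of the left side about $F$, and put $Y_i=\partial_zF_i$ and $y_\xi=\partial_z\ln\xi^2$. At first order,

$$(\mathcal LY)_i=-\tfrac12\xi^2y_\xi\nabla_v^2F_i-\sum_j(\partial_z\nu_{ij})Q_{ij}[F_i,F_j],\qquad\int Y_i=0,\tag{10}$$

$$(\mathcal LX)_i=v_z(y_iF_i+Y_i)-g\,\partial_{v_z}F_i-\sum_j\nu_{ij}\sigma_{ij}K_{ij}[F_i,\eta_{ij}F_j+Y_j],\tag{11}$$

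$$\int v_zX_i=0,\qquad nT\Big(\tau+\sum_ix_iy_i\Big)=\sum_i\rho_i\Big(\theta_iy_i+\int v_z^2Y_i\Big).\tag{12}$$

Given $\tau$ and $g$, Eqs. (10)–(12) are a linear system for $(Y,X,y_0,y_1,y_\xi)$, and so determine $\Lambda$.

### B. Collision integrals to all orders

Introduce

$$G_t=(2\pi t)^{-d/2}e^{-v^2/2t},\qquad H_t=v_zG_t/t,\qquad E_s=e^{-sv^2/2}.$$

The $t$-derivatives of $G_t$ and $H_t$ span the Maxwellian times the Sonine polynomials. For variances $t_1,t_2$ and $h=h_{ij}$, put

$$S=t_1+t_2,\qquad q=t_1-2hS,\qquad P=S+st_1t_2,\qquad Z=\frac{P+sq^2}{S},$$

$$Z_0=1+st_1,\qquad\mathcal N=\frac\Omega d\,Z_0^{-(d-1)/2}\sqrt{\frac{P}{2\pi}}.$$

Let $[\cdot]_0^h$ denote the value at $h$ minus the value at $h=0$. Appendix A shows that

$$\int E_s\,Q[G_{t_1},G_{t_2}]=d\,\mathcal N\Big[\frac1Z\Big]_0^h,\tag{13}$$

$$\int v_zE_s\,Q[H_{t_1},G_{t_2}]=\mathcal N\Big[\frac{d-1}{Z_0Z}+\frac{t_2}{PZ}+\frac{2q(1+2hst_2)}{PZ^2}\Big]_0^h,\tag{14}$$

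$$\int v_zE_s\,Q[G_{t_1},H_{t_2}]=\mathcal N\Big[\frac{t_1}{PZ}-\frac{2q\{1+(1-2h)st_1\}}{PZ^2}\Big]_0^h,\tag{15}$$

$$\int v_zE_s\,K[G_{t_1},G_{t_2}]=\frac{\Omega}{2d}Z_0^{-(d-1)/2}\Big[\frac{q}{Z^{3/2}}\Big]_0^h.\tag{16}$$

The noncollisional terms follow from $\int E_sG_t=(1+st)^{-d/2}$, $\int v_zE_sH_t=(1+st)^{-d/2-1}$ and $\partial_{v_z}G_t=-H_t$, and from the fact that $\frac12\nabla_v^2$ acts as $\partial_t$ on both families. Every matrix element of Eqs. (9)–(12) is thus a derivative of an elementary function. This extends the generating-function method of Refs. [10,11] to the Enskog terms.

### C. A convergent sequence of criteria

Use dimensionless variables. Fix variances $\vartheta_i>0$, an integer $k\ge3$, and the weights $w_i=(1+m_iv^2)^k$. The approximation of order $N$ is defined in three steps.

1. Take $F_i$ and $Y_i$ in the span of $\partial_t^lG_t$, and $X_i$ in the span of $\partial_t^lH_t$, with $t=\vartheta_i$ and $0\le l<N$.
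2. Replace the normalization conditions by adding $G_{\vartheta_i}(1-\int F_i)$ to the left side of Eq. (9) and $-G_{\vartheta_i}\int Y_i$ to that of Eq. (10). The exact solution is unaffected. Keep Eq. (12) as it stands.
3. Project Eqs. (9)–(11) on $w_i$ times the functions of step 1. This amounts to applying $(1-2m_i\partial_s)^k\partial_s^l$ to Eqs. (13)–(16) at $s=1/\vartheta_i$.

The result is $2N$ quadratic equations followed by $4N+3$ linear ones, all with explicit coefficients. Equation (1) then gives $\Lambda_N$, and the criterion is $\Lambda_N=0$.

The usual Sonine method projects on polynomials, that is, it sets $s=0$. Here the test functions decay, so the overpopulated tail does no harm. Gaussian-damped test functions are familiar from spectral methods for the Vlasov equation [17].

Let $e_i=(1+m_iv^2)^{1/2}$, and let $\mathcal H$ be the space of pairs of functions with finite norm

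$$\|X\|^2=\sum_i\int\big(|\nabla X_i|^2+e_iX_i^2\big)w_i\,d\mathbf v.$$

**Convergence theorem.** *Let $d=3$, or $d=2$ with all $h_{ij}\neq\frac12$. Let $k$ satisfy the explicit inequality (B3), which holds for every large $k$. Assume that:*

*(i) Eq. (9) has a nonnegative isotropic solution $F\in\mathcal H$;*

*(ii) the only isotropic $Y\in\mathcal H$ with $\mathcal LY=0$ and $\int Y_i=0$ is zero, and Eqs. (10)–(12) with $\tau=g=0$ have only the zero solution with $X,Y\in\mathcal H$.*

*Then Eqs. (10)–(12) have a unique solution for every $\tau$ and $g$. For all large $N$ the quadratic equations have exactly one root in a fixed neighborhood of $F$, and the corresponding linear system is nonsingular. For $\tau\neq0$,*

$$|\Lambda_N-\Lambda|\le C\Delta_N\longrightarrow0.\tag{17}$$

*Here $C$ is independent of $N$. The quantity $\Delta_N$ is the sum of the distances in $\mathcal H$ from the trial spaces to $F$, to $X$, and to the coefficients of $y_0,y_1,y_\xi$ in $Y$.*

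The proof is in Appendix B. It needs no small parameter and includes the tracer limit. Away from the transition, $\Lambda_N$ therefore has the correct sign for all large $N$.

Assumptions (i) and (ii) say that the reference state exists and that its first-order correction is unique. Any Chapman–Enskog calculation of $\Lambda$ presupposes this. For one species, the existence of a smooth, rapidly decaying steady state is proved in Ref. [13].

### D. Second Sonine approximation at any composition

Equations (13)–(16) also give the conventional approximations. Take $F_i=G_{\theta_i}$ and $X_i=A_i\,\partial_tH_t|_{t=\theta_i}$. For each pair $ij$ write $S=\theta_i+\theta_j$, $u=\theta_i/S$, $h=h_{ij}$, and

$$\bar\nu_{ij}=4h\nu_{ij}\frac\Omega d\sqrt{\frac{S}{2\pi}}.$$

The $v^2$ moment of Eq. (9) fixes the temperatures through $\xi^2=2\sum_j\bar\nu_{ij}(\theta_i-hS)$. The moments $v_z$ and $v_z[v^2-(d+2)\theta_i]$ of Eq. (11) give

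$$R=-\frac{\rho_0\bar\nu_{01}(A_0-A_1)}{2(\theta_0+\theta_1)},\tag{18}$$

$$\sum_j\bar\nu_{ij}(\Gamma_{ij}A_i-\Gamma'_{ij}A_j)=-(d+2)\theta_i\partial_z\theta_i-6\sum_jb_{ij}hS\big[S(u-h)(u-2h)\eta_{ij}+h(4h-3u)\partial_z\theta_j\big],\tag{19}$$

where

$$\Gamma_{ij}=3(d+2)(1-h)-18h+24h^2+(d+8-9h)u-\tfrac32u^2,\qquad \Gamma'_{ij}=24h^2-9hu-\tfrac32u^2.$$

Equations (4), (18) and (19) form a $4\times4$ linear system for $y_0,y_1,A_0,A_1$. This is the second Sonine criterion at arbitrary concentration. It is not a member of the sequence $\Lambda_N$, because its test functions are polynomials.

Two limits check the algebra. For elastic spheres $u=h$, and one finds the classical brackets [18]

$$2\Gamma_{ij}=30(1-h)^2+16h(1-h)+13h^2,\qquad 2\Gamma_{ij}'=27h^2.$$

For one inelastic species, $\Gamma_{ii}-\Gamma_{ii}'=2(d-1)+\frac34(d+8)(1-\alpha)$. This is the known factor in the collision frequency of the heat flux [19].

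## IV. Heavy intruder. Phase boundary for the BNE/RBNE transition

### A. Exact thermal diffusion factor

In the tracer limit, $M$ and $\alpha_{01}$ enter the equations only through $h$, as noted for impurities in Ref. [20]. Let $h\to0$ with $\xi$, $h\nu_{01}$, $hb$ and $h\partial_\phi\mu_0$ fixed. The noise keeps $\Theta$ finite, so the intruder feels a nonlinear drag and is not Maxwellian.

With $B_l=\int d\hat{\boldsymbol\sigma}\,(\hat\sigma_z)_+^l$, define

$$W[f](\mathbf v)=\tfrac23B_3h\nu_{01}\int|\mathbf v-\mathbf v_2|^3f(\mathbf v_2)\,d\mathbf v_2,\qquad U=\frac{2W[F_1]}{\xi^2}.\tag{20}$$

Appendix C shows that $F_0\propto e^{-U}$. Let $\langle\cdot\rangle$ be the average over $F_0$, and let $\psi$ be the odd solution of

$$\nabla_v^2\psi-\nabla_vU\cdot\nabla_v\psi=-v_z.\tag{21}$$

This is an ordinary differential equation for $\psi/v_z$. Define

$$\kappa=\frac{\langle v^4\rangle}{d(d+2)\theta_0^2},\qquad\epsilon=\frac{\langle v_z\psi\rangle}{\theta_0^2},\qquad\delta=\frac{\langle v_z\psi\,(U-\langle U\rangle)\rangle}{\theta_0^2},\qquad\ell=\phi\,\partial_\phi\ln\frac{\chi_{01}}{\chi_{11}}.$$

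Then

$$\epsilon\Theta\Lambda=g^*+\Theta\Big[\frac{(d+2)\kappa+(4-d)\epsilon}{6}-\Pi(\epsilon-\delta\ell)\Big]+h\big[b-\Pi(1+\kappa\Theta)\phi\,\partial_\phi\mu_0\big]+\frac{\langle v_zW[X_1]\rangle}{\theta_0\theta_1\tau}.\tag{22}$$

No approximation has been made for the gas distributions $F_1$ and $X_1$. The last term is the thermophoretic force. For a Maxwellian $F_0$ one has $\kappa=\epsilon=\delta=1$, and the remaining terms take the first Sonine form of Eq. (6).

### B. Large size ratio

Let $\omega=\sigma_0/\sigma_1\to\infty$ at fixed $\phi>0$, $\alpha_{11}<1$, $g^*$ and material density ratio $\varrho=M/\omega^d$. Then $h\sim\omega^{-d}$, $\Theta\sim\omega^{2/3}$, and $U$ becomes proportional to $v^3$. The shape of the gas distribution drops out.

The equilibrium inputs tend to their hard-wall values, $\chi_{01}\to p_e^*$ and $\mu_0/\omega^d\to\phi p_e^*$, where $p_e^*=1+2^{d-1}\phi\chi_{11}$. Equation (21) can now be solved (Appendix C), and Eq. (22) becomes

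$$\Lambda_\infty=C_T\Big(1+\tfrac23\ell\,\Pi\Big)-\Pi\Big[1+C_\mu\frac{1+\alpha_{01}}{2\varrho}\,\phi\,\partial_\phi(\phi p_e^*)\Big].\tag{23}$$

The constants depend only on the dimension:

$$C_\mu=\frac{d}{d+2}\,\frac{\Gamma(\frac d3)\,\Gamma(\frac{d+4}3)}{\Gamma(\frac{d+2}3)^2\;{}_3F_2\big(\frac13,\frac13,\frac13;\frac43,\frac{d+3}3;1\big)},\qquad C_T=1-\frac{d+2}{6}(1-C_\mu).\tag{24}$$

For spheres $(C_\mu,C_T)=(0.8613,\,0.8844)$, and for disks $(0.8305,\,0.8870)$.

For $\Pi>0$ the phase boundary is asymptotically $M=\varrho_c\,\omega^d$, with

$$\varrho_c=\frac{C_\mu(1+\alpha_{01})\,\phi\,\partial_\phi(\phi p_e^*)}{2\big[C_T\big(\Pi^{-1}+\frac23\ell\big)-1\big]}.\tag{25}$$

The BNE occurs for $\varrho>\varrho_c$. If the denominator is not positive, the RBNE occurs at every $\varrho$.

The Sonine approximations lead to Eq. (23) with other constants. The first order has $C_\mu=C_T=1$, and Ref. [3] also omits $\ell$. At second order, setting $h\to0$ and $u\to1$ in Eqs. (18) and (19) gives $C_\mu=(8d+19)/(8d+25)$, with the same relation for $C_T$.

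Table I compares these predictions. The first Sonine value is too small by a factor of two at $\phi=0.05$. The second Sonine error falls from 13% to 1% over the densities shown.

**Table I.** Critical density ratio $\varrho_c$ for spheres with $g^*=0$, $\alpha_{11}=\alpha_{01}=0.8$ and the Carnahan–Starling form $\chi_{11}=(1-\phi/2)/(1-\phi)^3$. All entries are direct evaluations of Eq. (25).

| $\phi$ | Ref. [3] | First Sonine | Second Sonine | Exact |
|---|---|---|---|---|
| 0.05 | 0.347 | 0.274 | 0.501 | 0.574 |
| 0.10 | 0.482 | 0.383 | 0.480 | 0.500 |
| 0.25 | 1.289 | 1.058 | 1.120 | 1.130 |

Because $C_T<1$, the denominator of Eq. (25) is negative at low density when $g^*=0$. The BNE region at finite $\varrho$ then disappears below a threshold, which is $\phi\simeq0.027$ for the parameters of the table. The second Sonine approximation places it at $0.024$. The criterion of Ref. [3] has no such threshold.

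When gravity dominates, so that $g^*\le-p^*$, one has $\Pi\le0$. Since $\chi_{11}$ increases with $\phi$, the quantity $\ell=\phi\,\partial_\phi\ln(\chi_{11}^{-1}+2^{d-1}\phi)$ is less than one. Hence $\Lambda_\infty>0$ for every $\varrho$: a sufficiently large intruder of any given material rises. This is in line with the threshold size ratio reported by Trujillo *et al.* [2].

## V. Conclusions

The segregation criterion of a heated dense granular mixture has been freed from the Sonine truncation. Equations (13)–(17) give it as the limit of explicit algebraic criteria at any composition. Equations (18) and (19) provide a short formula one order beyond the existing finite-concentration theory. Equations (22)–(25) solve the heavy-intruder problem and measure the error of the earlier criteria in that limit.

Several limitations remain. Assumptions (i) and (ii) are not proved here. The constant in Eq. (17) is not estimated, and the sequence $\Lambda_N$ has not been evaluated numerically. The gradient expansion and the limits of Sec. IV are formal asymptotic expansions, as is usual in kinetic theory.

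Equation (23) is approached slowly, with corrections of order $\omega^{-2/3}$, so Eq. (22) is preferable at finite size ratio. It also describes an intruder faster than the gas, for which molecular chaos may fail. It should therefore be tested first against Monte Carlo solutions of the Enskog equation.

## Appendix A: Chapman–Enskog solution and collision integrals

The weak form of $J_{ij}$ is Eq. (8) with $ff'$ replaced by

$$\sigma_{ij}^{d-1}\chi_{ij}(\mathbf r,\mathbf r')\,f_i(\mathbf r,\mathbf v_1)f_j(\mathbf r',\mathbf v_2),\qquad\mathbf r'=\mathbf r+\sigma_{ij}\hat{\boldsymbol\sigma}.$$

Define $\eta_{ij}$ by the first-order expansion $\chi_{ij}(\mathbf r,\mathbf r')n_j(\mathbf r')=\chi_{ij}n_j(1+\sigma_{ij}\hat\sigma_z\eta_{ij})$. The symmetry of $\chi_{ii}$ in its two arguments gives the first relation in Eq. (3).

In the revised theory $\chi_{ij}$ is the equilibrium functional of the densities. It therefore obeys the Yvon–Born–Green identity

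$$\sum_j\sigma_{ij}^{d-1}\int d\hat{\boldsymbol\sigma}\,\hat\sigma_z\,\chi_{ij}(\mathbf r,\mathbf r')n_j(\mathbf r')=\partial_z\mu_i,$$

which gives the second relation.

Expanding Eq. (7) yields Eqs. (9) and (11). Equation (10) is the $z$-derivative of Eq. (9). Equation (12) expresses zero flux and the definition of $T$. Equation (9) is invariant under $\mathbf v\to\lambda\mathbf v$, $\xi^2\to\lambda^3\xi^2$, so $\theta_i/T$ does not depend on $\xi$.

For isotropic $f$ and $f'$,

$$\int v_zK[f,f']=-h\frac\Omega d\iint(v_{1z}^2+v_{2z}^2)ff'.$$

Also $\rho_0h_{01}\nu_{01}=\rho_1h_{10}\nu_{10}$. The $v_z$ moment of Eq. (11) is therefore Eq. (4), with

$$R=-2B_3\rho_0h_{01}\nu_{01}\iint|\mathbf v_{12}|\,v_{12,z}\,(X_0F_1+F_0X_1).$$

To derive Eqs. (13)–(16), fix $\hat{\boldsymbol\sigma}$ and regard $G_{t_1}G_{t_2}$ as a probability law. The variable $\zeta=\hat{\boldsymbol\sigma}\cdot\mathbf v_{12}$ has variance $S$. The normal components of $\mathbf v_1'$, $\mathbf v_1$ and $\mathbf v_2$ are

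$$\frac{q\zeta}{S}+\zeta',\qquad \frac{t_1\zeta}{S}+\zeta',\qquad-\frac{t_2\zeta}{S}+\zeta',$$

where $\zeta'$ is independent of $\zeta$ and has variance $t_1t_2/S$.

Multiplying by $E_s(\mathbf v_1')$ gives a Gaussian measure of mass $Z_0^{-(d-1)/2}Z^{-1/2}$. After normalization it has the following properties.

- The variable $\zeta$ is centered, with variance $V=P/Z$.
- Given $\zeta$, the three normal components have means $\zeta/P$ times $q$, $t_1(1+2hst_2)$ and $-t_2\{1+(1-2h)st_1\}$. All their variances and covariances equal $t_1t_2/P$.
- The tangential components of $\mathbf v_1$, which equal those of $\mathbf v_1'$, have variance $t_1/Z_0$ and are independent of the rest.

The means of $\zeta_+$, $\zeta_+^2$ and $\zeta_+^3$ are $\sqrt{V/2\pi}$, $V/2$ and $2V\sqrt{V/2\pi}$. Together with $\int\hat\sigma_z^2d\hat{\boldsymbol\sigma}=\Omega/d$, this gives the gain terms. The loss terms are the same expressions at $h=0$.

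For Sec. III D, apply $-2\partial_s$ at $s=0$. With $c_S=4h(\Omega/d)\sqrt{S/2\pi}$,

$$\int v^2Q[G,G]=-2d\,c_S(t_1-hS),\qquad \int v_zQ[G,H]=-\int v_zQ[H,G]=c_S,$$

$$\int v^2v_zQ[G,H]=c_S\big[(d+2-18h)t_1+3t_1^2/S+16h^2S\big],$$

$$\int v^2v_zQ[H,G]=-2(d+2)c_S(t_1-hS)-\int v^2v_zQ[G,H],$$

$$\int v_z\big[v^2-(d+2)t_1\big]K[G,G]=-6h\frac\Omega d(t_1-hS)(t_1-2hS).$$

Differentiating with respect to $t_1$ or $t_2$ gives Eqs. (18) and (19). The noise does not contribute to these two moments because $\int v_zX_i=0$.

## Appendix B: Proof of convergence

Write $\hat X_i=e_i^{k+1/2}X_i$ and $|X|=\|\hat X\|_{L^2}$. Operators are regarded as bilinear forms on $\mathcal H$ through the pairing $\sum_i\int w_i\Psi_i(\cdot)_i$. They commute with rotations, so the isotropic and odd sectors can be treated separately.

Hermite functions span a dense subspace of the Schwartz space, so the trial spaces have dense union in each sector. By Rellich's theorem and the extra factor $e_i$ in the norm, $\mathcal H$ embeds compactly in $L^2(w)$.

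The following standard result is used [21]. Suppose a bounded form on a Hilbert space is coercive plus compact, and its operator is injective. Then the operator is invertible. Its Galerkin restrictions to increasing finite-dimensional subspaces with dense union are eventually invertible, with uniformly bounded inverses. The Galerkin error is at most a constant times the best approximation error.

**Step 1: the collision forms are bounded.** This step is a two-species version of the convolution estimates of Ref. [22]. Let $c=\hat{\boldsymbol\sigma}\cdot\mathbf v_{12}/|\mathbf v_{12}|\in(0,1]$. Then $|\mathbf v_1'-\mathbf v_2|=\lambda|\mathbf v_{12}|$ and $|\mathbf v_1'-\mathbf v_1|=\tilde\lambda|\mathbf v_{12}|$, where

$$\lambda=[1-4h(1-h)c^2]^{1/2},\qquad\tilde\lambda=2hc.$$

Fix $c$ and $\mathbf v_2$, and give the azimuth of $\hat{\boldsymbol\sigma}$ the uniform distribution. The image of $d\mathbf v_{12}$ under $\mathbf v_{12}\mapsto\mathbf v_1'-\mathbf v_2$ is rotation invariant, and lengths are multiplied by $\lambda$. The image is therefore $\lambda^{-d}$ times Lebesgue measure. For any $a(c)\ge0$, the Cauchy–Schwarz inequality gives

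$$\int d\mathbf v_1d\hat{\boldsymbol\sigma}\,a(c)\,|f(\mathbf v_1)f'(\mathbf v_1')|\le\|f\|_{L^2}\|f'\|_{L^2}\int_{c>0}d\hat{\boldsymbol\sigma}\,a(c)\,\lambda^{-d/2}.\tag{B1}$$

The same bound holds with $\mathbf v_1$ fixed, $f(\mathbf v_2)$ in place of $f(\mathbf v_1)$, and $\tilde\lambda$ in place of $\lambda$. For $a(c)=c$ both angular integrals are finite. For $\lambda$, use $\lambda^2\ge1-c^2$ if $d=3$ and $\lambda\ge|1-2h|$ if $d=2$.

Collisions do not create energy, so $e_i(\mathbf v_1')\le\sqrt2\max\{e_i(\mathbf v_1),e_j(\mathbf v_2)\}$. The relative speed is also at most a constant times this maximum. The gain integrand of $\int w_i\Psi Q[f,f']$ is thus bounded by

$$C\,c\,|\hat\Psi(\mathbf v_1')|\,\big(|\hat f(\mathbf v_1)f'(\mathbf v_2)|+|f(\mathbf v_1)\hat f'(\mathbf v_2)|\big).$$

Apply the two versions of Eq. (B1), and note that $\int e_i|f|\le C|f|$ for $k\ge3$. The latter inequality also bounds the loss term. Hence

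$$\Big|\int w_i\Psi\,Q[f,f']\Big|\le C\,|f|\,|f'|\,|\Psi|.\tag{B2}$$

The bound holds for gain and loss separately, and for $K$.

**Step 2: $-\mathcal L$ is coercive plus compact.** The collision frequency of species $i$ equals $\gamma_i^*e_i$ plus a bounded function, where $\gamma_i^*=B_1m_i^{-1/2}\sum_j\nu_{ij}$. The noise and this loss term therefore contribute

$$\sum_i\int\big(\tfrac12\xi^2\nabla X_i\cdot\nabla\Psi_i+\gamma_i^*e_iX_i\Psi_i\big)w_i$$

plus compact forms. The term containing $\nabla w_i$ is compact because $|\nabla w_i|\le Cw_i$.

The other loss term maps $\hat X_j$ to $\hat\Psi_i$ with a kernel bounded by $C\hat F_i(\mathbf v_1)\,e_j(\mathbf v_2)^{1/2-k}$. This kernel is square integrable, so the term is compact.

In the two gain terms, restrict $F$ to $|\mathbf v|\le v_*$. By Eq. (B2) the error has arbitrarily small norm when $v_*$ is large. Next split $X$ at a speed $v^*$. The inner part gives a compact form, by Rellich's theorem and Eq. (B2). For the outer part, as $v^*\to\infty$ and uniformly in $c$,

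$$\frac{|\mathbf v_{12}|\,e_i(\mathbf v_1')^{k-1/2}}{e_i(\mathbf v_1)^{k+1/2}}\to\frac{\lambda^{k-1/2}}{\sqrt{m_i}},\qquad\frac{|\mathbf v_{12}|\,e_i(\mathbf v_1')^{k-1/2}}{e_j(\mathbf v_2)^{k+1/2}}\to\frac{(\tilde\lambda\sqrt{m_i/m_j})^{k-1/2}}{\sqrt{m_j}}.$$

The first limit applies when $X$ carries $\mathbf v_1$, and the second when it carries $\mathbf v_2$.

By Eq. (B1) and $\int F_i=1$, the gain terms are a compact form plus a form bounded by $(\gamma_k+o(1))|X||\Psi|$. The claim of this step follows if

$$\gamma_k\equiv\sum_{ij}\nu_{ij}\int_{c>0}d\hat{\boldsymbol\sigma}\,c\left[\frac{\lambda^{k-(d+1)/2}}{\sqrt{m_i}}+\frac{(\tilde\lambda\sqrt{m_i/m_j})^{k-1/2}}{\tilde\lambda^{d/2}\sqrt{m_j}}\right]<\min_i\gamma_i^*.\tag{B3}$$

Now $\lambda<1$, and $\tilde\lambda\sqrt{m_i/m_j}\le2c\sqrt{m_im_j}/(m_i+m_j)\le c$. Dominated convergence gives $\gamma_k\to0$, so Eq. (B3) holds for large $k$. The use of a high polynomial weight to make the gain term small comes from the theory of the elastic Boltzmann equation [23].

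**Step 3: the reference state.** Let $(\tilde{\mathcal L}Y)_i=(\mathcal LY)_i-G_{\vartheta_i}\int Y_i$. This differs from $\mathcal L$ by an operator of finite rank. If $\tilde{\mathcal L}Y=0$, testing with $\Psi_i=1/w_i$, which belongs to $\mathcal H$, gives $\int Y_i=0$. Then $Y=0$ by assumption (ii). The Galerkin restrictions $\tilde{\mathcal L}_N$ thus have uniformly bounded inverses for large $N$.

At $F+D$, the modified Eq. (9) reads $\tilde{\mathcal L}D+\mathcal B(D,D)=0$, where the bilinear map $\mathcal B$ is bounded by Eq. (B2). Write $D=D_0+D_1$, where $F+D_0$ is the best approximation to $F$ and $D_1$ lies in the trial space. The Galerkin equations become

$$D_1=-\tilde{\mathcal L}_N^{-1}\big[\tilde{\mathcal L}D_0+\mathcal B(D_0+D_1,D_0+D_1)\big],$$

with the bracket restricted to the test space. Since $\|D_0\|\to0$, for large $N$ the right side is a contraction of a small ball whose radius does not depend on $N$. This is the argument of Ref. [24]. It gives a locally unique root $F^N$ with $\|F^N-F\|\le C\|D_0\|$.

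**Step 4: the first-order problem.** Equation (10) gives $Y$ as a linear combination of three fixed functions, with coefficients $y_0,y_1,y_\xi$. By Eq. (B2), replacing $F$ by $F^N$ changes the operator and the sources by $O(\|F^N-F\|)$. The three functions are therefore approximated with error $O(\Delta_N)$.

Insert $Y$ in Eqs. (11) and (12). The resulting operator on $(X,y_0,y_1,y_\xi)$ is $\mathrm{diag}(-\mathcal L,I_3)$ plus an operator of finite rank. It is coercive plus compact by Step 2, and injective by assumption (ii). Hence it is invertible and its Galerkin restrictions are uniformly invertible.

Using the approximate $F$ and $Y$ perturbs this operator and its source by $O(\Delta_N)$. The errors in $y_0$ and $y_1$ are thus $O(\Delta_N)$, which proves Eq. (17). ∎

## Appendix C: Solution for a heavy intruder

Expand $\Psi(\mathbf v_1')-\Psi(\mathbf v_1)$ to first order in $h$. The neglected terms are of relative order $h(1+\Theta^{-1})$. The angular integrals are

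$$\int d\hat{\boldsymbol\sigma}\,(\hat{\boldsymbol\sigma}\cdot\mathbf a)_+^2\hat{\boldsymbol\sigma}=B_3|\mathbf a|\mathbf a,\qquad\int d\hat{\boldsymbol\sigma}\,(\hat{\boldsymbol\sigma}\cdot\mathbf a)_+^2\hat\sigma_z\hat{\boldsymbol\sigma}=\frac{\Omega\,(a^2\hat{\mathbf e}_z+2a_z\mathbf a)}{2d(d+2)}.$$

Using $b\eta_{01}=\partial_z\mu_0$, one obtains

$$\nu_{01}\int\Psi\,Q[f,f']=-\int f\,\nabla W[f']\cdot\nabla\Psi,\tag{C1}$$

$$\nu_{01}\sigma_{01}\int\Psi\,K[F_0,\eta_{01}F_1+Y_1]=-h\Big\langle\nabla\Psi\cdot\nabla\Big[\Big(\frac{v^2}{d+2}+\theta_1\Big)v_z\,\partial_z\mu_0+b\,\theta_1\tau\,v_z\Big]\Big\rangle.\tag{C2}$$

Equations (9) and (C1) give $F_0\propto e^{-U}$. Since $U$ is uniformly convex, Eq. (21) has a unique odd solution with $\langle|\nabla\psi|^2\rangle<\infty$. Integration by parts shows that, for any $\Psi$,

$$\langle\nabla\psi\cdot\nabla\Psi\rangle=\langle v_z\Psi\rangle.\tag{C3}$$

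All the forces in Eqs. (C1) and (C2) are velocity gradients, and so is gravity. Equation (C3) therefore eliminates $\psi$ from all of them.

Multiply Eq. (11) for $i=0$ by $\psi$ and integrate. The term in $X_0$ becomes $-\frac12\xi^2\int v_zX_0$, which vanishes. What remains is

$$-\langle v_zW[X_1]\rangle=\epsilon\theta_0^2y_0+\int v_z\psi\,Y_0+\theta_0\big\{g+h[(\kappa\theta_0+\theta_1)\partial_z\mu_0+b\theta_1\tau]\big\}.\tag{C4}$$

The scaled gas distribution does not depend on density, and $\xi^2\propto\nu_{11}\theta_1^{3/2}$. So $U$ is $\chi_{01}/\chi_{11}$ times a fixed function of $v/\sqrt{\theta_1}$. It follows that

$$Y_0=-\tfrac12\tau\,\nabla\cdot(\mathbf vF_0)-\ell y_1(U-\langle U\rangle)F_0,$$

$$\int v_z\psi\,Y_0=\tfrac12\tau\langle\mathbf v\cdot\nabla(v_z\psi)\rangle-\ell y_1\delta\,\theta_0^2.$$

The field $\mathbf t=v^2\hat{\mathbf e}_z-v_z\mathbf v$ is tangent to spheres and has divergence $-(d-1)v_z$. Hence $\langle\mathbf t\cdot\nabla\psi\rangle=(d-1)\epsilon\theta_0^2$. Also $\nabla(v^2v_z)=\mathbf t+3v_z\mathbf v$, so Eq. (C3) with $\Psi=v^2v_z$ gives

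$$\langle\mathbf v\cdot\nabla(v_z\psi)\rangle=\tfrac13\big[(d+2)\kappa+(4-d)\epsilon\big]\theta_0^2.\tag{C5}$$

Substituting $y_1=-\Pi\tau$ and $y_0=-(\Pi+\Lambda)\tau$ in Eq. (C4) yields Eq. (22).

Now let $\omega\to\infty$ as in Sec. IV B. Then $h\nu_{01}\sim\omega^{-1}$, while $hb$ and $h\partial_\phi\mu_0$ stay finite. The moments of $X_1$ up to second order vanish and $|\mathbf v|^3$ has bounded third derivatives, so $W[X_1]=O(\omega^{-1})$ uniformly in $\mathbf v$. Only the terms proportional to $\Theta$ survive in Eq. (22).

Choose the velocity unit so that $U=v^3$. Then

$$\theta_0=\frac{\Gamma(\frac{d+2}3)}{d\,\Gamma(\frac d3)},\qquad\kappa=\frac{d}{d+2}\frac{\Gamma(\frac d3)\Gamma(\frac{d+4}3)}{\Gamma(\frac{d+2}3)^2}.$$

Here $3(U-\langle U\rangle)=\mathbf v\cdot\nabla U-d$. Integrating by parts and using Eq. (C5) gives $\delta=[(d+2)\kappa+(4-d)\epsilon]/9$. Equation (23) follows, with $C_\mu=\kappa/\epsilon$ and $C_T=3\delta/2\epsilon$.

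It remains to find $\epsilon$. With $\psi=v_z\Phi(U)$ and $\bar d=(d+3)/3$, Eq. (21) becomes

$$U\Phi''+(\bar d-U)\Phi'-\tfrac13\Phi=-\tfrac19U^{-1/3}.$$

The Laguerre polynomials $L_l^{(d/3)}$ are eigenfunctions of the left side, with eigenvalues $-(l+\frac13)$. Let $(a)_l$ denote the rising factorial. From

$$\int_0^\infty U^{\bar d-4/3}e^{-U}L_l^{(d/3)}(U)\,dU=\Gamma(\bar d-\tfrac13)\frac{(1/3)_l}{l!}$$

one obtains

$$\Phi=\theta_0\sum_{l\ge0}\frac{(1/3)_l\,L_l^{(d/3)}(U)}{(\bar d)_l\,(3l+1)},\qquad\epsilon=\sum_{l\ge0}\frac{(1/3)_l^2}{l!\,(\bar d)_l\,(3l+1)}.$$

The last sum is the ${}_3F_2$ in Eq. (24). For $d=3$, $\epsilon=1.0178$ and $\kappa=0.8766$. For $d=2$, $\epsilon=1.0223$ and $\kappa=0.8491$.

## References

1. J. T. Jenkins and D. K. Yoon, Phys. Rev. Lett. **88**, 194301 (2002).
2. L. Trujillo, M. Alam and H. J. Herrmann, Europhys. Lett. **64**, 190 (2003).
3. V. Garzó, arXiv:0902.2670; published in revised form as Eur. Phys. J. E **29**, 261 (2009).
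4. V. Garzó and F. Vega Reyes, Phys. Rev. E **85**, 021308 (2012).
5. F. Vega Reyes and V. Garzó, arXiv:1407.6308.
6. V. Garzó, New J. Phys. **13**, 055020 (2011).
7. D. González Méndez and V. Garzó, Phys. Fluids **38**, 033343 (2026).
8. J. M. Kincaid, E. G. D. Cohen and M. López de Haro, J. Chem. Phys. **86**, 963 (1987).
9. V. Garzó, J. A. Murray and F. Vega Reyes, Phys. Fluids **25**, 043302 (2013).
10. D. Serero, S. H. Noskowicz and I. Goldhirsch, Granular Matter **10**, 37 (2007); D. Serero, S. H. Noskowicz, M.-L. Tan and I. Goldhirsch, Eur. Phys. J. Spec. Top. **179**, 221 (2009).
11. S. H. Noskowicz, O. Bar-Lev, D. Serero and I. Goldhirsch, EPL **79**, 60001 (2007).
12. T. P. C. van Noije and M. H. Ernst, Granular Matter **1**, 57 (1998).
13. I. M. Gamba, V. Panferov and C. Villani, Commun. Math. Phys. **246**, 503 (2004).
14. N. V. Brilliantov and T. Pöschel, Europhys. Lett. **74**, 424 (2006).
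15. H. van Beijeren and M. H. Ernst, Physica **68**, 437 (1973).
16. V. Garzó, J. W. Dufty and C. M. Hrenya, Phys. Rev. E **76**, 031303 (2007).
17. J. P. Holloway, Transp. Theory Stat. Phys. **25**, 1 (1996).
18. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases* (Cambridge University Press, 1970).
19. V. Garzó and J. W. Dufty, Phys. Rev. E **59**, 5895 (1999); J. F. Lutsko, Phys. Rev. E **72**, 021306 (2005).
20. A. Santos and J. W. Dufty, Phys. Rev. E **64**, 051305 (2001); Phys. Rev. Lett. **97**, 058001 (2006).
21. S. A. Sauter and C. Schwab, *Boundary Element Methods* (Springer, 2011), Sec. 4.2.
22. R. J. Alonso, E. Carneiro and I. M. Gamba, Commun. Math. Phys. **298**, 293 (2010).
23. M. P. Gualdani, S. Mischler and C. Mouhot, Mém. Soc. Math. Fr. **153** (2017).
24. F. Brezzi, J. Rappaz and P.-A. Raviart, Numer. Math. **36**, 1 (1980).
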